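\documentclass[11pt, leqno, letterpaper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An Elementary Proof of a Growth Rate Formula]{An elementary proof of the
growth rate formula for a linear stochastic recursion with Markovian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pirjol and Zhu proved that the positive integer moments of the recursion
$x_{i+1}=a_ix_i+b_i$, with multipliers $a_i$ driven by a geometric Brownian
motion, grow at exponential rates given by a variational formula. Their proof
rests on sample path large deviations. We give a short proof which uses only
Jensen's inequality, the geometric series and one-variable calculus. The same
argument solves the variational problem, and determines the moments of $x_n$ up
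to a factor polynomial in $n$. As an application, we show that a single critical
value of the growth parameter separates the analytic regime from the regime with
a first-order phase transition.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Linear recursions with random coefficients describe quantities which compound at
a fluctuating rate, such as a population or a bank account. The classical theory
\cite{Kesten} deals with independent coefficients. With strongly correlated
multipliers the moments can behave quite differently, as they do for the process
\begin{equation}\label{model}
x_{i+1}=a_ix_i+b_i\,,\qquad a_i=1+\rho e^{\sigma W_i-\frac12\sigma^2t_i}\,.
\end{equation}
Here $x_0,\rho,\sigma,\tau$ are positive constants, and $W_i=W(t_i)$ is a standard
Brownian motion observed at the times $t_i=i\tau$. The $b_i$ are non-negative
i.i.d. random variables, independent of $W$. For $b_i\equiv0$ this is the money
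market account of the Black-Derman-Toy model \cite{BDT}.

The quantities of interest are the Lyapunov exponents
\begin{equation}\label{lyap}
\lambda(\rho,\beta;q)=\lim_{n\to\infty}\frac1n\log\mathbb{E}[x_n^q]\,,
\qquad q=1,2,\ldots,
\end{equation}
where $\sigma$ and $\tau$ vary with $n$ in such a way that
\begin{equation}\label{beta}
\beta=\tfrac12\sigma^2\tau n^2
\end{equation}
stays fixed. We abbreviate $\lambda(\rho,\beta;1)$ to $\lambda(\rho,\beta)$.

Pirjol \cite{PI,PII} identified $\mathbb{E}[x_n]$ with the partition function of a
lattice gas, and computed its equation of state by a thermodynamic argument. The
main theorem of Pirjol and Zhu \cite[Theorem 1]{PZ} states that
$\lambda(\rho,\beta)$ exists and is the supremum of a functional over absolutely
continuous paths. They obtain it from Mogulskii's theorem and Varadhan's lemma
\cite{DZ}. A separate analysis of the Euler-Lagrange equation
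\cite[Section 4 and Appendix A]{PZ} then reduces the supremum to a problem in one
variable. Large deviations are also the method of the extensions to stochastic
volatility \cite{PZII} and to an Ornstein-Uhlenbeck driver \cite{POU}. The
monograph \cite{Pbook} gives an account of the subject, including moments of
non-integer order, which we do not consider.

The substantial part of the theorem is the upper bound. It could also be
approached by coarse graining into cells, as in \cite{LP}, or through general
theorems on the mean-field approximation \cite{Augeri,BM,CD}. Like the large
deviations proof, these methods have to control all density profiles of the gas,
and they leave the variational problem still to be solved.

In this paper we prove the theorem by a direct calculation. A sum of geometric
series bounds the partition function from above in terms of an explicit function
$L$ of one variable. Jensen's inequality bounds it from below in terms of the
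functional at any path. The two bounds meet, because the maximum of $L$ is the
value of the functional at a path which we write down. No large deviation
principle, topology on paths, or Euler-Lagrange equation is needed. The existence
of the limit, the variational formula and its solution are obtained together,
with an error $O(n^{-1}\log n)$.

Several ingredients are due to others. The lattice gas expansion is that of
\cite{PI,PZ}, and the lower bound is the standard mean-field inequality. The
closest precedent for the upper bound is the isobaric-isothermal calculation of
\cite[Section V]{PII}, which sums geometric series over the gaps between
particles, a method going back to Takahashi \cite{Takahashi}. That calculation
relies on an equivalence of ensembles, justified there on physical grounds. Our
contribution is to use the gap sum only as an inequality, at an explicitly chosen
pressure, and to show that this inequality matches the lower bound.

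Section~\ref{MainSection} contains the theorem and its complete proof.
Section~\ref{VariationalSection} compares the solution with the one in \cite{PZ},
and Section~\ref{PhaseSection} applies it to the phase transition. Higher moments
and additive noise are treated in Section~\ref{GeneralSection}, which depends only
on Section~\ref{MainSection}.

\section{Lyapunov Exponent and Elementary Bounds}
\label{MainSection}

In this section $b_i\equiv0$. Put $I(x)=x\log x+(1-x)\log(1-x)$, with $0\log0=0$.
Let $\mathcal{G}$ be the set of absolutely continuous functions
$g:[0,1]\to[0,1]$ with $g(0)=0$ and $0\le g'\le1$ almost everywhere.
For $0\le s\le d$ define
\begin{equation}\label{zr}
z_d=(1+\rho)e^{\beta d^2}\,,\qquad
r_d(s)=\frac{e^{\beta s^2}}{z_d}\le\frac1{1+\rho}\,,
\end{equation}
and
\begin{equation}\label{Ldef}
L(d)=\log z_d+\int_0^d\log\frac{\rho\,r_d(s)}{1-r_d(s)}\,ds\,.
\end{equation}

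\begin{theorem}\label{MainThm}
For all $\rho,\beta>0$ the limit
$\lambda=\lambda(\rho,\beta)=\lim_{n\to\infty}\frac1n\log\mathbb{E}[x_n]$ exists, and
\begin{align}\label{formula}
\lambda&=\sup_{g\in\mathcal{G}}\left\{g(1)\log\rho
+\beta\int_0^1(g(1)-g(x))^2dx-\int_0^1I(g'(x))dx\right\}\\
&=\max_{0\le d\le1}L(d)\,.\nonumber
\end{align}
Moreover, for every $n\ge1$,
\begin{equation}\label{finite}
x_0\,e^{n\lambda-2\beta}\le\mathbb{E}[x_n]\le x_0\,(n+1)\,e^{n\lambda}\,.
\end{equation}
\end{theorem}

\begin{proof}
It is convenient to run time backwards. The substitution $G(t)=g(1)-g(1-t)$ is a
bijection of $\mathcal{G}$, and it turns the functional in \eqref{formula} into
\[
\Lambda[G]=\int_0^1\big(G'\log\rho+\beta G^2-I(G')\big)\,dt\,.
\]

\emph{Step 1. Expansion.}
The variables $\xi_j=e^{\sigma(W_{n-j}-W_{n-j-1})-\frac12\sigma^2\tau}$,
$1\le j<n$, are independent, and $\mathbb{E}[\xi_j^k]=e^{\beta k(k-1)/n^2}$.
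For $y\in\{0,1\}^n$ write $S_j=y_1+\cdots+y_j$, with $S_0=0$. Multiplying out the
factors $a_{n-j}=1+\rho\,\xi_j\cdots\xi_{n-1}$, $1\le j\le n$, gives
\[
\frac{\mathbb{E}[x_n]}{x_0}
=\sum_y\rho^{S_n}\,\mathbb{E}\prod_{j=1}^{n-1}\xi_j^{S_j}
=\sum_y\rho^{S_n}\exp\Big(\frac{\beta}{n^2}\sum_{j=0}^{n-1}S_j(S_j-1)\Big)\,.
\]
Since $0\le\sum_{j<n}S_j\le n^2$, this lies between $e^{-\beta}Z_n$ and $Z_n$, where
\begin{equation}\label{Zdef}
Z_n=Z_n(\rho,\beta)=\sum_yw(y)\,,\qquad
w(y)=\rho^{S_n}\prod_{j=0}^{n-1}e^{\beta(S_j/n)^2}\,.
\end{equation}

\emph{Step 2. Lower bound.}
Fix $G\in\mathcal{G}$. Let $P$ be the law under which the $y_j$ are independent,
with means $m_j=n\big(G(\frac jn)-G(\frac{j-1}n)\big)\in[0,1]$, so that
$\mathbb{E}_P[S_j/n]=G(\frac jn)$. By Jensen's inequality,
\begin{align*}
\log Z_n\ge\log\mathbb{E}_P\Big[\frac{w(y)}{P(y)}\Big]
&\ge\mathbb{E}_P[\log w(y)]-\mathbb{E}_P[\log P(y)]\\
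&\ge nG(1)\log\rho+\beta\sum_{j=0}^{n-1}G(\tfrac jn)^2-\sum_{j=1}^nI(m_j)\,.
\end{align*}
The first sum is at least $n\int_0^1G^2-1$, because $G^2$ is non-decreasing with
values in $[0,1]$. The second is at most $n\int_0^1I(G')$, because $I$ is convex.
Hence
\begin{equation}\label{lower}
\log Z_n\ge n\Lambda[G]-\beta\,.
\end{equation}

\emph{Step 3. Upper bound.}
Fix $N\in\{0,\ldots,n\}$, put $d=N/n$, and consider the sequences $y$ with $S_n=N$.
For $0\le k<N$ let $\ell_k\ge1$ be the number of indices $j$ with $S_j=k$. These
numbers determine $y$, whose ones are at the positions
$\ell_0,\ \ell_0+\ell_1,\ldots$. In \eqref{Zdef} write
$e^{\beta(S_j/n)^2}=z_d\,r_d(S_j/n)$, and discard the factors $r_d(N/n)<1$. This gives
\[
w(y)\le z_d^{\,n}\prod_{k=0}^{N-1}\rho\,r_d(k/n)^{\ell_k}\,.
\]
Now let each $\ell_k$ run freely over the positive integers:
\[
\sum_{y:\,S_n=N}w(y)\le
z_d^{\,n}\prod_{k=0}^{N-1}\frac{\rho\,r_d(k/n)}{1-r_d(k/n)}\le e^{nL(d)}\,.
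\]
The last inequality holds because the integrand in \eqref{Ldef} is increasing in
$s$, so that its left Riemann sum is at most its integral. Summing over $N$,
\begin{equation}\label{upper}
\log Z_n\le n\max_{0\le d\le1}L(d)+\log(n+1)\,.
\end{equation}

\emph{Step 4. The bounds agree.}
The integrand in \eqref{Ldef} vanishes at $s=d$, and
$\partial_d\,r_d(s)=-2\beta d\,r_d(s)$. Therefore
\begin{equation}\label{Lprime}
L'(d)=2\beta d\,\big(1-T(d)\big)\,,\qquad T(d)=\int_0^d\frac{ds}{1-r_d(s)}\,.
\end{equation}
Since $d<T(d)\le d(1+\rho)/\rho$ for $d>0$, the function $L$ increases near $0$
and decreases near $1$. Its maximum over $[0,1]$ is thus attained at an interior
point $d$, where $T(d)=1$.

For this $d$, the map $s\mapsto\int_0^s(1-r_d(u))^{-1}du$ is an increasing
bijection from $[0,d]$ to $[0,1]$. Let $G$ be its inverse, and write $r=r_d(G(t))$.
Then $G(0)=0$, $G(1)=d$ and $G'=1-r\in(0,1)$, so $G\in\mathcal{G}$. Adding the
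identities
\[
\beta G^2=\log z_d+\log r\,,\qquad -I(G')=G'\log\frac r{1-r}-\log r\,,
\]
and substituting $s=G(t)$, we find
\[
\Lambda[G]=\int_0^1\Big(\log z_d+G'\log\frac{\rho r}{1-r}\Big)dt=L(d)\,.
\]
Hence $\max L\le\sup\Lambda$. The opposite inequality follows from \eqref{lower}
and \eqref{upper} on dividing by $n$ and letting $n\to\infty$. With $\lambda$
denoting the common value, these two bounds read
\begin{equation}\label{Zbounds}
e^{n\lambda-\beta}\le Z_n\le(n+1)\,e^{n\lambda}\,.
\end{equation}
By Step 1 this gives \eqref{finite}, and with it the existence and the value of
the limit.
\end{proof}

\begin{remark}
The degenerate case $\beta=0$ is covered by the same proof. There $L$ is constant,
and in Step 4 one takes $d=\rho/(1+\rho)$.
\end{remark}

\section{The Variational Problem}
\label{VariationalSection}

Step 4 shows that the supremum in \eqref{formula} is attained, and it exhibits an
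optimal path. The construction has a simple meaning. Consider a walk which moves
from $k$ to $k+1$ with probability $1-r_d(k/n)$, and otherwise stays in place. Its
holding times are geometric, as in Step 3. The condition $T(d)=1$ says that, to
leading order, the walk needs $n$ steps on average to reach the level $nd$.

An integration by parts in \eqref{Ldef} gives
\[
L(d)=\log(1+\rho)+\beta d^2-2\beta(1+\rho)d^3
\int_0^1\frac{y^2\,dy}{1+\rho-e^{\beta d^2(y^2-1)}}\,.
\]
This is the function called $\Lambda(d)$ in \cite[Section 5]{PZ}, where it is
obtained from the Euler-Lagrange equation.

For the next section we separate the roles of $\rho$ and $\beta$. Put
$\theta=1/(1+\rho)$ and
\begin{equation}\label{phidef}
\phi_\rho(u)=\int_0^u\frac{ds}{1-\theta e^{s^2-u^2}}\,,\qquad
\Psi_\rho(u)=\int_0^u2s\,\phi_\rho(s)\,ds\,.
\end{equation}
Both functions are real analytic in $(\rho,u)\in(0,\infty)^2$, as one sees by
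rescaling the integrals to $[0,1]$. With $u=\sqrt\beta\,d$ we have
$T(d)=\phi_\rho(u)/\sqrt\beta$. Formula \eqref{Lprime} holds for all $d\ge0$ and
shows that $L$ decreases on $[1,\infty)$. Integrating it, we obtain
\begin{equation}\label{uform}
\lambda(\rho,\beta)=\log(1+\rho)
+\max_{u\ge0}\big\{u^2-\beta^{-1/2}\Psi_\rho(u)\big\}\,.
\end{equation}
Every maximizer satisfies $0<u<\phi_\rho(u)=\sqrt\beta$.

\section{Phase Transitions}
\label{PhaseSection}

It is shown in \cite[Section 7]{PZ} that there is a first-order phase transition
for small $\rho$, and none for large $\rho$. That the two regimes meet at a single
threshold, near $0.123$, is supported there by numerical evidence. The following
result recovers both statements and proves that there is a single threshold.

\begin{proposition}\label{PhaseProp}
There is a number $\rho_c\in(0,1]$ with the following properties.

(i) The function $\lambda(\rho,\beta)$ is real analytic in the region
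$\rho>\rho_c$, $\beta>0$.

(ii) For each $0<\rho<\rho_c$ there is a $\beta>0$ at which
$\partial\lambda/\partial\beta$ has a jump.
\end{proposition}

\begin{proof}
Let $D(x)=\int_0^xe^{s^2-x^2}ds$ be Dawson's integral, so that $D'=1-2xD$. From
$x^2-s^2\ge x(x-s)$ we get $0\le xD(x)\le1$, and hence $|D'|\le1$, for $x\ge0$.
By L'Hospital's rule, $xD(x)\to\frac12$ as $x\to\infty$. In particular $D$ has a
maximum on $(0,\infty)$. At any positive zero of $D'$ we have $D''=-2D<0$, so $D'$
has exactly one such zero, and changes sign there from positive to negative.

Expanding \eqref{phidef} in a geometric series gives
\begin{equation}\label{series}
\phi_\rho(u)=u+\sum_{k\ge1}\theta^k\frac{D(\sqrt k\,u)}{\sqrt k}\,,\qquad
\phi_\rho'(u)=\sum_{k\ge0}\theta^kD'(\sqrt k\,u)\,.
\end{equation}
Define
\[
\rho_c=\sup\{\rho>0:\ \phi_\rho'(u)\le0\text{ for some }u>0\}\,.
\]
If $\rho>1$, then $\phi_\rho'\ge1-\theta/(1-\theta)>0$, so $\rho_c\le1$. For fixed
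$u>0$ the coefficients of the first series are asymptotic to $1/(2uk)$. Hence
$\phi_\rho(u)\sim\frac1{2u}\log\frac1{1-\theta}$ as $\rho\to0$. It follows that
$\phi_\rho(2)<\phi_\rho(1)$ for small $\rho$, so $\rho_c>0$.

(i) For $\rho>\rho_c$ we have $\phi_\rho'>0$. The maximizer in \eqref{uform} is
then the unique root of $\phi_\rho(u)=\sqrt\beta$. It is analytic in
$(\rho,\beta)$ by the implicit function theorem, and so is $\lambda$.

(ii) Let $\rho<\rho_c$. Choose $\rho_1>\rho$ and $u_0>0$ with
$\phi_{\rho_1}'(u_0)\le0$. There is a $K\ge0$ such that $D'(\sqrt k\,u_0)$ is
non-negative for $k\le K$ and negative for $k>K$. As in Descartes' rule of signs,
the sum $\sum_{k\ge0}\theta^{k-K}D'(\sqrt k\,u_0)$ is then strictly decreasing in
$\theta$. Therefore $\phi_\rho'(u_0)<0$. It follows that $u_0$ is not a maximizer
in \eqref{uform} for any $\beta$: when it is a stationary point, it is a strict
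local minimum.

Consider the maxima of the expression in braces in \eqref{uform} over $u\le u_0$
and over $u\ge u_0$. Both are finite convex functions of $\beta^{-1/2}$, and so
are continuous in $\beta$. The first is the larger when $\sqrt\beta<u_0$, and the
second is the larger when $\sqrt\beta>\max_{[0,u_0]}\phi_\rho$. They are thus equal
at some $\beta_*$, where there are two maximizers $u_1<u_0<u_2$.

By \eqref{uform}, the function $\lambda(\rho,\cdot)$ is touched from below at
$\beta_*$ by two smooth functions. Their slopes
$\frac12\beta_*^{-3/2}\Psi_\rho(u_i)$, $i=1,2$, are different, so
$\lambda(\rho,\cdot)$ is not differentiable at $\beta_*$. It is convex by the first
line of \eqref{formula}, so its derivative has a jump there.
\end{proof}

\section{Generalizations}
\label{GeneralSection}

The two extensions of the main theorem given in \cite[Section 10]{PZ} follow from
\eqref{Zbounds} by comparison.

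\subsection{Positive integer moments}

The $q$-th power of a product of $n$ multipliers is a product of $qn$ multipliers.
This reduces the problem to the case already treated.

\begin{theorem}\label{qThm}
Let $b_i\equiv0$ and let $q$ be a positive integer. The limit
$\lambda_q=\lambda(\rho,\beta;q)$ exists, and
\begin{align}\label{qformula}
\lambda_q&=q\,\lambda(\rho,q\beta)\\
&=\sup_{g\in q\mathcal{G}}\left\{g(1)\log\rho+\beta\int_0^1(g(1)-g(x))^2dx
-q\int_0^1I(g'(x)/q)dx\right\},\nonumber
\end{align}
where $q\mathcal{G}=\{qg:g\in\mathcal{G}\}$. For every $n\ge1$,
\begin{equation}\label{qfinite}
e^{n\lambda_q-3q^2\beta}\le\mathbb{E}\prod_{i=0}^{n-1}a_i^q
\le(qn+1)\,e^{n\lambda_q}\,.
\end{equation}
\end{theorem}

\begin{proof}
List $q$ copies of $a_{n-1}$, then $q$ copies of $a_{n-2}$, and so on. The
variable $\xi_i$ occurs in the first $qi$ factors of this list. Multiplying out as
in Step 1,
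\[
\mathbb{E}\prod_{i=0}^{n-1}a_i^q=\sum_{y\in\{0,1\}^{qn}}\rho^{S_{qn}}
\exp\Big(\frac\beta{n^2}\sum_{i=0}^{n-1}S_{qi}(S_{qi}-1)\Big)\,.
\]
The sum defining $Z_{qn}(\rho,q\beta)$ has the same form, with
$\frac1q\sum_{j<qn}S_j^2$ in place of the inner sum. The average of $S_j^2$ over
$qi\le j<q(i+1)$ lies between $S_{qi}^2$ and $S_{q(i+1)}^2$. Telescoping, we get
\[
0\le\frac1q\sum_{j=0}^{qn-1}S_j^2-\sum_{i=0}^{n-1}S_{qi}(S_{qi}-1)
\le S_{qn}^2+nS_{qn}\le2q^2n^2\,.
\]
The expectation therefore lies between $e^{-2q^2\beta}Z_{qn}(\rho,q\beta)$ and
$Z_{qn}(\rho,q\beta)$. Now \eqref{Zbounds}, with $(qn,q\beta)$ in place of
$(n,\beta)$, gives \eqref{qfinite} with $\lambda_q=q\lambda(\rho,q\beta)$. The
second line of \eqref{qformula} follows from \eqref{formula} by rescaling $g$.
\end{proof}

\subsection{Additive noise}

The last step uses the same pathwise comparison as \cite{PZ}.

\begin{theorem}\label{NoiseThm}
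Let $q$ be a positive integer, and suppose that $\mathbb{E}[b_0^q]<\infty$. Then the
limit \eqref{lyap} for the recursion \eqref{model} exists and is given by
\eqref{qformula}.
\end{theorem}

\begin{proof}
Since $a_i\ge1$ and $b_i\ge0$, induction on $n$ gives
\[
x_0\prod_{i=0}^{n-1}a_i\le x_n\le(x_0+b_0+\cdots+b_{n-1})\prod_{i=0}^{n-1}a_i\,.
\]
By independence, Minkowski's inequality and \eqref{qfinite},
\[
x_0^q\,e^{-3q^2\beta}\le e^{-n\lambda_q}\,\mathbb{E}[x_n^q]
\le(qn+1)\big(x_0+n\,\mathbb{E}[b_0^q]^{1/q}\big)^q\,.
\]
It remains to take logarithms and divide by $n$.
\end{proof}

\section{Summary and conclusions}

We have proved the variational formula of \cite{PZ} for all positive integer
moments, with or without additive noise, under the original hypotheses. The proof
compares two explicit bounds at finite $n$. It also yields the optimal path, the
one-variable form of the exponent, and an error of order $n^{-1}\log n$.

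The upper bound works because, once time is reversed, the weight of each step
depends only on the current value of $S_j$. This is a consequence of the
independent increments of Brownian motion, and the argument does not apply as it
stands to the Ornstein-Uhlenbeck model of \cite{POU}. We have not revisited the
almost sure limits or the critical exponents studied in \cite{PZ}. Nor does
Proposition~\ref{PhaseProp} assert that the transition point $\beta_*$ is unique
for a given $\rho<\rho_c$.

\begin{thebibliography}{99}

\bibitem{Augeri}
F.~Augeri.
A transportation approach to the mean-field approximation.
arXiv:1903.08021 (2019).

\bibitem{BM}
A.~Basak and S.~Mukherjee.
Universality of the mean-field for the Potts model.
\textit{Probab. Theory Relat. Fields} \textbf{168}, 557-600 (2017).

\bibitem{BDT}
F.~Black, E.~Derman and W.~Toy.
A one-factor model of interest rates and its application to treasury bond options.
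\textit{Financial Analysts Journal} \textbf{46} (1990).

\bibitem{CD}
S.~Chatterjee and A.~Dembo.
Nonlinear large deviations.
\textit{Adv. Math.} \textbf{299}, 396-450 (2016).

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\textit{Large Deviations Techniques and Applications}, 2nd Edition.
Springer, New York, 1998.

\bibitem{Kesten}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\textit{Acta Math.} \textbf{131}, 207-248 (1973).

\bibitem{LP}
J.~L.~Lebowitz and O.~Penrose.
Rigorous treatment of the van der Waals-Maxwell theory of the liquid-vapor transition.
\textit{J. Math. Phys.} \textbf{7}, 98-113 (1966).

\bibitem{PI}
D.~Pirjol.
Emergence of heavy tailed distributions in a random multiplicative model driven by
a Gaussian stochastic process.
\textit{J. Stat. Phys.} \textbf{154}, 781-806 (2014).

\bibitem{PII}
D.~Pirjol.
Long-run growth rate in a random multiplicative model.
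\textit{J. Math. Phys.} \textbf{55}, 083305 (2014). arXiv:1503.02168.

\bibitem{POU}
D.~Pirjol.
Growth rate of a stochastic growth process driven by an exponential
Ornstein-Uhlenbeck process.
arXiv:2106.11874 (2021).

\bibitem{Pbook}
D.~Pirjol.
\textit{Stochastic Exponential Growth and Lattice Gases}.
SpringerBriefs in Applied Sciences and Technology, Springer, 2022.

\bibitem{PZ}
D.~Pirjol and L.~Zhu.
On the growth rate of a linear stochastic recursion with Markovian dependence.
arXiv:1505.02834 (2015).

\bibitem{PZII}
D.~Pirjol and L.~Zhu.
Asymptotics for the Euler-discretized Hull-White stochastic volatility model.
arXiv:1707.00899 (2017).

\bibitem{Takahashi}
H.~Takahashi.
A simple method for treating the statistical mechanics of one-dimensional substances.
\textit{Proc. Phys.-Math. Soc. Japan} \textbf{24}, 60-62 (1942).

\end{thebibliography}

\end{document}
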